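# Smooth Invariance of the Logarithmic Kodaira Dimension of Affine Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=X-D$ be a smooth complex affine surface, where $X$ is a smooth projective surface and $D$ is a nodal curve. Let $\bar\kappa(S)$ be its logarithmic Kodaira dimension, that is, the Iitaka dimension of $K_X+D$. Let $M(S)$ be the compact oriented 4-manifold obtained by removing an open regular neighborhood of $D$ from $X$. The affine form of Van de Ven's problem asks whether the smooth manifold $M(S)$ determines $\bar\kappa(S)$. We answer it affirmatively.

**Main Theorem.** *The oriented diffeomorphism type of $M(S)$ determines $\bar\kappa(S)$.*

It follows that one can tell from $M(S)$ whether $S$ is ruled by affine lines.

Van de Ven conjectured that the Kodaira dimension of a projective surface depends only on the underlying smooth manifold. The proof was completed by Friedman and Qin [2], and Seiberg–Witten theory gave a second proof [1].

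Less is known for affine surfaces. Ramanujam [15] characterized $\mathbb C^2$ by its topology at infinity. He also found a contractible surface $R$ with $\bar\kappa(R)=2$, so the homotopy type does not determine $\bar\kappa$. McLean [11] studied whether $\bar\kappa$ is a symplectic invariant. He proved this for acyclic surfaces, and showed that uniruledness by punctured lines is a symplectic invariant. We know of no earlier proof of smooth invariance for all affine surfaces.

Our starting point is the method of Jiang and Yau [6]. They blow up a line arrangement to normal crossings, regard the boundary of its neighborhood as a graph manifold, and recover the weighted dual graph by Waldhausen's theory [17]. We do this for an arbitrary divisor at infinity. The graph is then no longer sufficient, because $\bar\kappa$ also depends on exceptional curves outside $D$. We use the boundary correspondence to carry such curves from one surface to the other.

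Write $\operatorname{vol}(S)$ for the volume of $K_X+D$. Here is the precise statement.

**Main Theorem.** *Let $S$ and $S'$ be smooth complex affine surfaces. If there is an orientation-preserving diffeomorphism $M(S)\to M(S')$, then $\bar\kappa(S)=\bar\kappa(S')$ and $\operatorname{vol}(S)=\operatorname{vol}(S')$.*

An affine surface has $\bar\kappa=-\infty$ exactly when it contains an open cylinder $C\times\mathbb A^1$ (Miyanishi, Sugie and Russell; see [12]). This gives the following.

**Corollary.** *Under the same hypothesis, $S$ contains an open cylinder if and only if $S'$ does.*

Affineness is needed. Serre's $\mathbb A^1$-bundle over an elliptic curve and the torus $(\mathbb C^*)^2$ both have $M=T^2\times D^2$, while their dimensions $\bar\kappa$ are $-\infty$ and $0$. The statement also fails in higher dimension, since $R\times R$ and $\mathbb C^4$ both give the 8-ball.

Nor do the boundary and the Betti numbers suffice. Consider two arrangements of six pairwise nonparallel lines in $\mathbb C^2$. The first is the complete quadrangle. The second has one quadruple point, one triple point and six double points. In each, blow up all intersection points, and then further points of the lines until every line has square $-3$. This takes 13 blow-ups in both cases. Let $D$ consist of the six lines and the line at infinity. The two surfaces have the same weighted graph and Betti numbers, but a Zariski decomposition gives $\bar\kappa=1$ for the first and $\bar\kappa=2$ for the second.

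Our hypothesis concerns the compact manifolds $M(S)$. It holds, for example, if $S$ and $S'$ are related by an orientation-preserving Nash diffeomorphism [16, Ch. VI]. An arbitrary diffeomorphism of the open manifolds yields only an $h$-cobordism between the boundaries, and we do not settle that case.

**Question.** *Does the main theorem hold for every orientation-preserving diffeomorphism $S\to S'$?*

For the proof we divide the surfaces according to the 3-manifold $Y(S)=\partial M(S)$, oriented as the boundary of the neighborhood of $D$. We call a closed 3-manifold *large* if it is aspherical and its fundamental group is not virtually solvable.

A pair $(X,D)$ as in the abstract is a *completion* of $S$. The curve $D$ is connected and is the support of an effective ample divisor $A$ [5]. In particular, every curve in $X$ meets $D$. We write $K=K_X$.

By Kawamata and Fujita [8, 4], $\bar\kappa(S)=-\infty$ exactly when $K+D$ is not pseudoeffective. Otherwise let $K+D=P+N$ be the Zariski decomposition. Then $\operatorname{vol}(S)=P^2$, and $\bar\kappa(S)$ is $0$ if $P\equiv0$, is $1$ if $P\not\equiv0$ and $P^2=0$, and is $2$ if $P^2>0$.

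We use plumbing graphs as in Neumann [14]. Each vertex $v$ carries a closed surface $\Sigma_v$, possibly nonorientable, and an integer weight. Edges have signs, and loops are allowed. The manifold $Y(\Gamma)$ is a union of circle bundles, one for each vertex. For the dual graph $\Gamma(D)$ we have $Y(\Gamma(D))=Y(S)$, and the circle fibres are the meridians of the components of $D$.

A vertex is *linear* if it is a sphere of valency at most two, and is a *node* otherwise. A *twig* is a maximal chain of linear vertices, attached to a node, that ends in a vertex of valency one. Suppose that all weights in twigs are at most $-2$, and let $d(T)$ be the absolute value of the determinant of a twig $T$. A node $v$ together with its twigs gives a Seifert manifold whose base has orbifold Euler characteristic
$$\chi_v=\chi(\Sigma_v)-\operatorname{val}(v)+\sum_{T\text{ at }v}\frac1{d(T)} .$$
A *fork* is a sphere of valency three that carries two twigs, each a single vertex of weight $-2$.

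We call a connected graph *reduced* if the following conditions hold.

1. Every linear vertex has weight at most $-2$.
2. Some node has $\chi_v<0$, and every node with $\chi_v\ge0$ is a fork.
3. No fork of weight $-1$ is adjacent to a node.

**Theorem 1** (cf. [17, (10.1)] and [14, §§4, 5]). *If $\Gamma$ is reduced, then $Y(\Gamma)$ is large. If $\Gamma'$ is also reduced, every orientation-preserving diffeomorphism $Y(\Gamma)\to Y(\Gamma')$ is isotopic to one that maps the circle bundle of each vertex to the circle bundle of a vertex, preserving fibres. It induces an isomorphism of weighted graphs, up to reversing the orientations of vertices.*

We recall why our conditions put us in the setting of these references. The fibres of two consecutive Seifert pieces have intersection number equal, up to sign, to the determinant of the connecting chain, which is nonzero. A piece with $\chi_v<0$ has a unique fibration.

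A fork gives the twisted $I$-bundle over the Klein bottle, which has a second fibration, over the Möbius band. This matches the neighboring fibration only if the fork, its two twigs and the connecting chain have determinant zero. By condition 1, that happens only in the situation excluded by condition 3.

Thus the Seifert pieces and their fibrations are canonical. The chains and their fibres are then determined by the orientation and by the uniqueness of continued fractions with entries at least $2$.

We also need some standard facts about rulings, that is, $\mathbb P^1$-fibrations [3, §4]. We write $F$ for the class of a fibre. A singular fibre is a tree of smooth rational curves and contains a $(-1)$-curve.

- **(F1)** A $(-1)$-curve in a fibre meets at most two other components, and only one if its multiplicity is one.
- **(F2)** Suppose that a singular fibre has only one $(-1)$-curve $E$. Then $E$ has multiplicity greater than one, and exactly two components have multiplicity one. If $E$ separates these two, the fibre is a chain with them as its ends.

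A linear component of $D$ of square zero is a fibre of a ruling. Elementary transformations at this fibre change the weight of a chosen neighbor to zero, at the expense of the other neighbor. So we can *slide* a zero weight along a chain.

**Lemma 2.** *(i) If $\bar\kappa(S)\ge0$, then $Y(S)$ is aspherical. If moreover $Y(S)$ is not large, then $\bar\kappa(S)=0$ and some logarithmic pluricanonical form has no zeros on $S$.*

*(ii) If $Y(S)$ is large, then $S$ has a completion of one of the following types, with a reduced graph $\hat\Gamma$ such that $Y(S)=Y(\hat\Gamma)$.*

- *Type A: $\hat\Gamma=\Gamma(D)$.*
- *Type B: $X$ has a ruling with a fibre contained in $D$, and the horizontal part $H$ of $D$ satisfies $H\cdot F=2$. The graph $\hat\Gamma$ is obtained by absorbing $H$ and some fibres contained in $D$, at least one, into a single vertex.*
- *Type C: $X$ has a ruling and $D=F+H+V$, where $F$ is a smooth fibre, $H$ is a section and $V$ is a connected proper part of another fibre. Here $\hat\Gamma=\Gamma(V)$.*

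*In all types, the meridians of the components that survive in $\hat\Gamma$, including those of $H$ in type B, are circle fibres of $Y(\hat\Gamma)$. In types B and C, the graph $\hat\Gamma$ has a nonorientable vertex or a negative semidefinite intersection form.*

*Proof.* Contract linear $(-1)$-curves of $D$ until none remains. We first treat graphs that are chains or have a nonnegative weight in a twig, and then all others.

Suppose that $D$ is a chain, or that a twig contains a curve of nonnegative square. A chain also contains such a curve, since $D$ is not negative definite. After blowing up and sliding, we get a component $F$ of square zero and valency one. It defines a ruling with a section $H\subset D$. Since $(K+D)\cdot F=-1$, we have $\bar\kappa(S)=-\infty$.

By (F1), all vertical $(-1)$-curves of $D$ are linear, and we contract them. Then $D-H$ consists of $k\ge1$ smooth fibres and of negative definite trees $V_i$ with weights at most $-2$. By Neumann's splitting move, $Y(S)$ is the connected sum of the $Y(\Gamma(V_i))$ and of $2g(H)+k-1$ copies of $S^1\times S^2$. No summand is simply connected [13]. If $Y(S)$ is large, there is therefore just one summand, and it comes from a tree $V$. This tree has a node with $\chi_v<0$, since otherwise it would be a chain or one of the graphs in the next paragraph. So $\Gamma(V)$ is reduced, and we have type C.

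Now suppose that $D$ is not a chain and that all twigs have weights at most $-2$. Add to $A$ an effective combination of twig components to obtain a nef and big divisor $y=\sum y_iD_i$ orthogonal to the twigs. All $y_i$ are positive. The coefficient at the tip of a twig $T$ at $v$ is $y_v/d(T)$, so adjunction gives
$$(K+D)\cdot y=-\sum_{\text{nodes }v}y_v\chi_v .$$
If some $\chi_v>0$, then $v$ is the only node and $Y(S)$ is not aspherical. The formula gives $\bar\kappa(S)=-\infty$. If all $\chi_v$ vanish, then $D$ is a cycle, a smooth elliptic curve, a star with Euclidean base orbifold, or two forks joined by a chain. In these cases $Y(S)$ is aspherical with virtually solvable group. Any member of $|m(K+D)|$ is then orthogonal to $y$, so it is supported on a negative definite part of $D$. This gives the second assertion of (i).

There remains the case where some $\chi_v<0$. The formula for $\chi_v$ shows that condition 2 holds. If conditions 1 and 3 also hold, we have type A. Otherwise we find a fibre in $D$ as follows.

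If a linear curve has nonnegative square, it lies on a chain joining nodes. We blow up double points and slide until we have a curve of square zero adjacent to a node. If instead a fork of weight $-1$ is adjacent to a node, then the fork and its two twigs form a fibre. In both cases $H\cdot F=2$, and some component of $H$ is a node. Contract any vertical linear $(-1)$-curves that have appeared. This changes neither the set of nodes nor the twigs.

Use Neumann's 0-chain, handle and $\mathbb{RP}^2$ absorptions to remove from the graph all fibres in $D$ that are smooth or are forks of weight $-1$ with their twigs. These moves preserve the circle fibres over the surviving vertices. They turn $H$ into one node $v$, and the resulting graph $\hat\Gamma$ satisfies condition 1.

If $H$ is irreducible, then $v$ is nonorientable and $\chi_v=\chi_H$. This number is negative, since $H$ could be a fork only if the whole graph consisted of two forks. Every fork of $\hat\Gamma$ is vertical, and those of weight $-1$ have been removed. Hence $\hat\Gamma$ is reduced.

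If $H=H_1+H_2$, then $v$ is orientable and $\chi_v=\chi_{H_1}+\chi_{H_2}$, where a linear component contributes zero. Condition 2 follows. The intersection form of $\hat\Gamma$ is that of $H_1-H_2$ and the surviving vertical curves. These classes lie in $F^\perp$, so the form is negative semidefinite. A fork of weight $-1$ and its twigs support a class of square zero, which must lie in the radical. Such a fork therefore cannot have a further neighbor, and condition 3 holds.

Thus we have type A or B, and $Y(S)$ is large by Theorem 1. This also completes the proof of (i). ∎

We next show that the smooth type of the pair $(X,D)$ determines our invariants. An *exceptional class* is the class of the total transform of a $(-1)$-curve on a smooth blow-down of $X$. It is represented by a smoothly embedded sphere of square $-1$.

**Lemma 3.** *If $K+D=P+N$ is a Zariski decomposition, then $N$ is a nonnegative combination of components of $D$ and exceptional classes.*

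*Proof.* Cancel the common part of $D$ and $N$. This gives $K+B=P+N_0$, where $B$ and $N_0$ are effective and have no common component.

If $N_0\ne0$, some component $C$ of $N_0$ has $N_0\cdot C<0$. Since $P\cdot C=0$ and $B\cdot C\ge0$, we get $K\cdot C<0$. Hence $C$ is a $(-1)$-curve. For its contraction $\pi$ we have
$$N_0=\pi^*\pi_*N_0+(-N_0\cdot C)\,C .$$
The relation $K+\pi_*B=\pi_*P+\pi_*N_0$ on the new surface has the same properties. By induction, $N_0$ is a nonnegative combination of exceptional classes. ∎

We use two results of gauge theory.

- **(G1)** [9, Theorem E]. Let $(X,\omega)$ be a closed symplectic 4-manifold with $b^+=1$. A smooth connected surface $\Sigma\subset X$ with $\Sigma^2\ge0$ and $\omega\cdot\Sigma>0$ satisfies $2g(\Sigma)-2\ge\Sigma^2+K\cdot\Sigma$.
- **(G2)** [1]. An orientation-preserving diffeomorphism between projective surfaces with $p_g>0$ preserves, up to signs and torsion, the set of exceptional classes and the pullback of the canonical class of the minimal model.

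The first half of the next proof is in the spirit of Li and Liu's uniqueness theorem for canonical classes [10].

**Theorem 4.** *Let $(X,D)$ and $(X',D')$ be completions of affine surfaces $S$ and $S'$. Suppose that an orientation-preserving diffeomorphism $X\to X'$ carries $D$ to $D'$ and preserves the orientations of the components. Then $\bar\kappa(S)=\bar\kappa(S')$ and $\operatorname{vol}(S)=\operatorname{vol}(S')$.*

*Proof.* Identify the rational cohomology of $X$ and $X'$. By Nakai's criterion, the class $A$ is ample on $X'$ as well. By adjunction, $K\cdot A=K'\cdot A$. We claim that $K=K'$, and that each exceptional class of either surface is pseudoeffective on the other.

If $p_g>0$, this follows from (G2), since the signs are fixed by intersecting with $A$.

Let $p_g=0$, and let $C$ be a smooth very ample curve on $X$. Applying (G1) to $C$ in $X'$ gives
$$C^2+K\cdot C=2g(C)-2\ge C^2+K'\cdot C .$$
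So $K-K'$ is nonnegative on the ample cone of $X$. This cone is open in $H^2(X;\mathbb R)$, and $K-K'$ vanishes at its point $A$. Hence $K=K'$.

Let $e$ be an exceptional class of $X'$. The reflection in $e$ is induced by a diffeomorphism and preserves each half of the positive cone. So (G1) also applies to a surface of genus $g(C)$ in the class $C+2(C\cdot e)e$. Since $K\cdot e=-1$, it gives $C\cdot e\ge0$. Thus $e$ is pseudoeffective on $X$. The claim follows by symmetry.

Now suppose that $K'+D'$ is pseudoeffective on $X'$, with Zariski decomposition $P'+N'$. By Lemma 3 and the claim, $N'$ is pseudoeffective on $X$. The class $P'=K+D-N'$ is algebraic on $X$, with $P'^2\ge0$ and $P'\cdot A\ge0$. Hence $K+D$ is pseudoeffective on $X$, and its volume is at least $P'^2$.

Write $K+D=P+N$ on $X$, and choose a nef and big class $y$ orthogonal to the components of $N$. If $P'\not\equiv0$, the Hodge index theorem gives
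$$y\cdot P=y\cdot P'+y\cdot N'>0 ,$$
so $P\not\equiv0$. We have shown that $\bar\kappa(S)\ge\bar\kappa(S')$ and $\operatorname{vol}(S)\ge\operatorname{vol}(S')$. Interchanging the surfaces finishes the proof. ∎

In types B and C the boundary diffeomorphism need not extend over the neighborhoods of $D$ and $D'$, so Theorem 4 does not apply directly. We prepare a different argument.

Consider a completion with a ruling such that some fibre lies in $D$, and such that the horizontal part $H$ of $D$ is smooth and $H\cdot F\le2$. We call it *general* if every component of a singular fibre that is not in $D$ is a $(-1)$-curve.

**Lemma 5.** *Such a completion can be made general by a small deformation of the pair. The deformation preserves affineness, $\Gamma(D)$, $M(S)$ and $\bar\kappa(S)$.*

*Proof.* Put $\mathcal T=T_X(-\log D)$. On a general fibre, $\mathcal T^*\otimes K$ is an extension of line bundles of negative degree. By Serre duality, $H^2$ vanishes for $\mathcal T$ and for every locally free sheaf that agrees with $\mathcal T$ near a general fibre. In particular, the Kuranishi space of the pair [7] is smooth.

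Let $C\not\subset D$ be a vertical curve. The map $\mathcal T\to N_C$ has cokernel of finite length, and its kernel has vanishing $H^2$. Therefore $H^1(\mathcal T)\to H^1(N_C)$ is onto. If $C^2\le-2$, the target is nonzero, so $C$ does not extend over the whole Kuranishi space.

The ruling persists because a fibre lies in $D$, and the same reasoning applies at all nearby points. At a very general point every curve extends over the whole space. Hence the corresponding pair is general.

The divisor $A$ stays ample, and the family of pairs is smoothly trivial. Theorem 4 shows that $\bar\kappa$ is unchanged. ∎

A *feather* is a vertical $(-1)$-curve $E\not\subset D$ with $E\cdot D=1$. These are Fujita's half-point attachments [3]. Let $\pi:(X,D)\to(X_0,D_0)$ contract a set of disjoint feathers. Then $K+D=\pi^*(K_{X_0}+D_0)$. The surface $S_0=X_0-D_0$ is the complement of the feathers in $S$, so it is affine, and $\bar\kappa(S_0)=\bar\kappa(S)$. The graph of $D_0$ is obtained from that of $D$ by raising each weight by the number of chosen feathers on that component.

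**Lemma 6.** *Let $(X,D)$ be general, and obtain $S_0$ from a maximal set of disjoint feathers. If $\bar\kappa(S)=-\infty$, then $Y(S_0)$ is not aspherical. If $\bar\kappa(S)=0$, then $Y(S_0)$ is not large.*

*Proof.* Let $G$ be a singular fibre of $X_0$, and let $E\not\subset D_0$ be a component of $G$. By generality, $E$ is a $(-1)$-curve that avoids the images of the feathers. By maximality, $E\cdot D_0\ge2$. Each connected component of the part of $G$ contained in $D_0$ meets $H$, because $D_0$ is connected. It meets $E$ at most once, because $G$ is a tree. Hence
$$2\le E\cdot D_0\le H\cdot G. \tag{1}$$

If $H\cdot F=1$, this is impossible. Every singular fibre then lies in $D_0$, and $Y(S_0)$ is $S^3$ or a connected sum of copies of $S^1\times S^2$.

Let $H\cdot F=2$, so that equality holds in (1). Then $E$ is the only component of $G$ outside $D_0$, since a second one would close a cycle in $G$. Moreover, each connected component of $G-E$ meets $H$ once, in a curve of multiplicity one.

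Now contract vertical linear $(-1)$-curves of $D_0$ as long as possible. The curve $H$ remains smooth. We describe the singular fibres that remain.

Suppose that $G\not\subset D_0$. By (F1), every $(-1)$-curve of $G-E$ would be linear, so $E$ is the only $(-1)$-curve. By (F2) and (1), $E$ misses $H$ and separates the two components that meet $H$. Thus $G$ is a chain, and $G-E$ consists of two chains attached to $H$, with weights at most $-2$.

Suppose that $G\subset D_0$. Every $(-1)$-curve in $G$ is then a node. By (F1), such a curve accounts for all of $H\cdot G$, so it is unique. By (F2), it has multiplicity two and $G$ is a fork of weight $-1$ with its twigs.

After absorbing the fibres contained in $D_0$, the graph is therefore a star. So $Y(S_0)$ is a Seifert manifold. Let $\chi$ be the orbifold Euler characteristic of its base.

Consider the chains in the fibres of the first kind and the twigs of the forks. Let $Z$ be the effective $\mathbb Q$-divisor supported on them such that $K_{X_0}+D_0-Z$ is orthogonal to their components. This class is also orthogonal to $F$. Each singular fibre has just one further component, so the class is orthogonal to every vertical curve. Its degree on $H$ is $-\chi$, by adjunction. Hence
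$$K_{X_0}+D_0\equiv-\tfrac{\chi}{2}F+Z .$$

If $\bar\kappa(S)=-\infty$, this forces $\chi>0$, and $Y(S_0)$ is not aspherical. If $\bar\kappa(S)=0$, it forces $\chi\ge0$, and $Y(S_0)$ is not large. ∎

We now prove the main theorem. Let $h:M(S)\to M(S')$ be an orientation-preserving diffeomorphism, and identify both boundaries with one manifold $Y$. If $Y$ is large, choose completions as in Lemma 2. By Theorem 1 we may then assume that $h$ preserves circle fibres on $Y$ and identifies $\hat\Gamma$ with $\hat\Gamma'$. There are four cases.

**Case a.** *$Y$ is not large.*

By Lemma 2, both dimensions are at most zero, and both volumes vanish. We must exclude $\bar\kappa(S)=0$ and $\bar\kappa(S')=-\infty$.

In that situation $S$ has a logarithmic pluricanonical form without zeros. Taking its root gives a connected finite étale cover $\tilde S\to S$ with a nonzero logarithmic 2-form. Let $\tilde S'\to S'$ be the corresponding cover. It is affine, has $\bar\kappa=-\infty$, and is orientation-preservingly diffeomorphic to $\tilde S$.

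For any completion of an affine surface, the components of $D$ span a subspace of $H^2(X;\mathbb Q)$ containing an ample class. By the Hodge index theorem this subspace is nondegenerate. Its orthogonal complement $D^\perp$ has $b^+=2p_g(X)$, and restriction identifies it with the image of $H_c^2\to H^2$ for the affine surface.

The surface $\tilde S'$ contains a cylinder over an affine curve, and this cylinder has $H^2=0$. So $H^2(\tilde S';\mathbb Q)$ is spanned by classes of curves, and a completion of $\tilde S'$ has $p_g=0$. Consequently $H^2_c(\tilde S')\to H^2(\tilde S')$ is onto, and the intersection form on its image is negative definite.

Both properties are topological, so they hold for $\tilde S$. Thus $H^2(\tilde S)$ is a quotient of the second cohomology of a completion with $p_g=0$, and has Hodge type $(1,1)$. But a nonzero logarithmic 2-form gives a nonzero class in $F^2H^2(\tilde S)$, by Deligne's theorem. This is a contradiction.

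**Case b.** *$Y$ is large and exactly one completion has type A.*

In type A the graph $\hat\Gamma$ has orientable vertices, and its form has a positive vector. In types B and C it has a nonorientable vertex or a negative semidefinite form. Since $\hat\Gamma$ and $\hat\Gamma'$ are isomorphic, this case does not occur.

**Case c.** *Both completions have type A.*

On each plumbing torus, $h$ preserves both circle fibrations, so it is a product of two diffeomorphisms of circles. The group $\operatorname{Diff}(S^1)$ deformation retracts to $O(2)$. After a further isotopy, $h$ is therefore orthogonal on the factors of each torus and on every circle fibre. It then extends linearly over the disc bundles, to a diffeomorphism $X\to X'$ carrying $D$ to $D'$.

All double points of $D$ and $D'$ are positive, and $D$ is connected. So the orientations of the components are either all preserved or all reversed. In the latter case we replace $X'$ by its complex conjugate, which has the same orientation and the same invariants. Theorem 4 now applies.

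**Case d.** *Both completions have type B or C.*

Here $(K+D)\cdot F\le0$ on both surfaces. So both dimensions are at most one, and both volumes vanish. By symmetry it suffices to prove that $\bar\kappa(S')\le\bar\kappa(S)$ whenever $\bar\kappa(S)\le0$.

The singular points of $H$ and $H'$ are the loops of $\hat\Gamma$ and $\hat\Gamma'$. Blow them up on both sides. The enlarged graphs still correspond under $h$, together with their circle fibres. By Lemma 5, we may assume that both completions are general.

Choose a maximal set of disjoint feathers $E_1,\dots,E_s$ on $X$. Each meets a component of $D$ that survives in $\hat\Gamma$. Indeed, a feather cannot meet a fibre contained in $D$, and in type C the section already meets $V$ in the only singular fibre. We may take $E_j\cap M(S)$ to be a disc bounded by a circle fibre.

The boundary of its image under $h$ is a circle fibre over the corresponding vertex of $\hat\Gamma'$. After an isotopy through fibres, it is a meridian of a component of $D'$ belonging to that vertex. Cap it off with a normal disc. We obtain disjoint spheres $E'_j\subset X'$, each meeting $D'$ transversally in one point, and we orient them so that these intersections are positive. The framing by neighboring circle fibres is preserved, so $E_j'^2=-1$. Each sphere misses a fibre contained in $D'$, so $E_j'\cdot F'=0$.

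We claim that each of these spheres $E'$ is homologous to a feather. The space $F'^\perp$ is spanned by components of fibres, and $E'^2\ne0$. So $E'$ has nonzero product with some component of a fibre. Since $E'\cdot F'=0$, that fibre has a component $C$ with $E'\cdot C<0$.

The class $E'$ has nonnegative product with every component of $D'$. Hence $C\not\subset D'$, and $C^2=-1$ by generality. The form on $F'^\perp/F'$ is negative definite, and we are in the equality case of the Cauchy–Schwarz inequality. Since $F'$ is primitive, it follows that
$$E'=C+aF'\quad\text{for some }a\in\mathbb Z .$$

If $E'$ meets $H'$, then $X'$ has type B and $C\cdot H'=1-2a$. This number lies between $0$ and $2$, so $a=0$.

If $E'$ meets a vertical component of $D'$, then so does $C$. That component is connected to $H'$ through vertical curves of $D'$. Therefore
$$0\le C\cdot H'=-a\,F'\cdot H'<F'\cdot H' ,$$
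and again $a=0$. This proves the claim.

The feathers obtained in this way are pairwise orthogonal, hence distinct and disjoint. Let $S_0$ and $S_0'$ result from removing the two sets of feathers. Their boundaries are both described by $\hat\Gamma$, with the same weights raised by the same amounts. Hence $Y(S_0)\cong Y(S_0')$.

If $\bar\kappa(S)=-\infty$, this manifold is not aspherical, by Lemma 6. Lemma 2 then gives $\bar\kappa(S')=\bar\kappa(S'_0)=-\infty$. If $\bar\kappa(S)=0$, the manifold is not large, and Lemma 2 gives $\bar\kappa(S')=\bar\kappa(S'_0)\le0$. This completes the proof of the main theorem. ∎
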